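\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Neu}{\mathrm{Neu}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\div}{\operatorname{div}}
\numberwithin{equation}{section}

\begin{document}

\title[Breathers in two- and three-dimensional periodic media]{Breathers for the wave equation with mixed-type nonlinearities in two- and three-dimensional periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct explicit $\Z^N$-periodic, bounded and uniformly elliptic coefficients, $N=2,3$, for which the equation
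$$
u_{tt}-\rho(x)^{-1}\div(a(x)\nabla u)+V(x)u=\pm g(x,u),\quad (t,x)\in\R\times\R^N,
$$
has real-valued, time-periodic and exponentially localized solutions. In the plane the bounded periodic potential $V$ is arbitrary, and $g$ may be cubic in a periodic set and saturable elsewhere. In $\R^3$ the cubic term is admitted when $V$ is close to a band edge. The medium has a wide spectral gap at every harmonic, which we prove by Dirichlet--Neumann bracketing.

\medskip
\noindent\textbf{Keywords:} breathers, gap solitons, periodic media, strongly indefinite functional, Kerr effect, saturation effect, Bethe--Sommerfeld conjecture.

\noindent\textbf{AMS Subject Classification:} 35L71, 35B10, 35A15, 35P15, 58E05
\end{abstract}

\maketitle

\section{Introduction}

The stationary Schr\"odinger equation
\begin{equation}\label{eq:nls}
-\Delta u+V(x)u=g(x,u),\quad x\in\R^N,
\end{equation}
with periodic coefficients is the usual model of a localized wave in a photonic crystal. It has solutions in $H^1(\R^N)$, called gap solitons, when $0$ lies in a spectral gap of $-\Delta+V$, see \cite{KS,Pankov}. Bieganowski and Mederski \cite{BM} studied composite materials, in which $g$ is of Kerr type in a periodic set $K$ and saturates outside $K$.

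As a description of a real wave field, \eqref{eq:nls} retains only one harmonic. A field $u(x)\cos\omega t$ in a Kerr medium excites the frequencies $3\omega,5\omega,\dots$, and any of them that falls into a spectral band is expected to carry energy to infinity. We ask whether bound states exist when no harmonic is discarded. Thus we consider
\begin{equation}\label{eq}
u_{tt}+\cL u+V(x)u=\pm g(x,u),\qquad \cL u:=-\rho(x)^{-1}\div(a(x)\nabla u).
\end{equation}
The function $\rho$ and the real symmetric matrix $a$ are $\Z^N$-periodic, bounded and uniformly positive, and $V\in L^\infty(\R^N)$ is real and $\Z^N$-periodic. The operator $\cL$ is self-adjoint in $L^2(\R^N,\rho\,dx)$ with form domain $H^1(\R^N)$. By a \emph{breather of frequency $\omega$} we mean a real weak solution $u\ne0$ in $\mathcal C(\R,H^1(\R^N))\cap\mathcal C^1(\R,L^2(\R^N))$ such that, for some $\eta>0$,
\begin{equation}\label{breather}
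u(t+\pi/\omega,x)=-u(t,x),\qquad \sup_t\int_{\R^N}e^{\eta|x|}\big(u^2+u_t^2+|\nabla u|^2\big)\,dx<\infty.
\end{equation}
The gap condition now has to be imposed on every odd harmonic.
\begin{enumerate}
\item[(V)] $d(\omega):=\inf_{k\text{ odd}}\dist\big(k^2\omega^2,\sigma(\cL+V)\big)>0$.
\end{enumerate}
We assume that $g$ is a Carath\'eodory function, $\Z^N$-periodic in $x$ and odd in $u$. We put $G(x,u):=\int_0^ug(x,s)\,ds$, $p_*:=6$ for $N=2$ and $p_*:=8/3$ for $N=3$, and require the following.
\begin{enumerate}
\item[(G1)] $g(x,u)/u\to0$ as $u\to0$, uniformly in $x$.
\item[(G2)] $|g(x,u)-g(x,v)|\le C(1+|u|+|v|)^{p-2}|u-v|$ for some $2<p<p_*$.
\item[(G3)] There are a measurable $\Z^N$-periodic set $K$ with nonempty interior and $\theta>2$ such that $0<\theta G(x,u)\le g(x,u)u$ for $x\in K$ and $u\ne0$.
\item[(G4)] There is $\Theta\ge0$ such that $0\le 2G(x,u)\le g(x,u)u\le\Theta u^2$ for $x\notin K$.
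\end{enumerate}
For $N=2$ these conditions hold if $g=\Gamma(x)u^3$ in $K$, with $\Gamma$ periodic, positive and bounded, while outside $K$ we have $g=0$ or $g=u^3/(1+u^2)$. They also hold for the Kerr--saturation example of \cite{BM}.

Breathers are rare. Those of the sine-Gordon equation are destroyed by almost all perturbations of the nonlinearity \cite{BMW,Denzler}. For $N=1$, Blank, Chirilus-Bruckner, Lescarret and Schneider \cite{BCLS} designed a periodic medium with a gap at every odd harmonic and found small breathers in it. Hirsch and Reichel \cite{HR} obtained breathers in such media variationally, see also \cite{HOR}. For $N\ge2$, Scheider \cite{Scheider} and Mandel and Scheider \cite{MS} found time-periodic solutions that decay slowly, like solutions of the Helmholtz equation. The breathers of Plum and Reichel \cite{PR} are radial gradient fields solving a curl-curl equation. To our knowledge, no breather of finite energy was known in a medium that is periodic in two or three directions.

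The obstacle is spectral. If $N\ge2$ and $V$ is smooth, then $-\Delta+V$ has only finitely many gaps. This is the Bethe--Sommerfeld conjecture, proved in all dimensions by Parnovski \cite{Parnovski}, and it rules out (V). Ammari, Gao and Qiu \cite{AGQ} recently obtained planar operators in divergence form with infinitely many gaps by an inductive thin-layer construction. We need a gap at each member of an arithmetic progression of frequencies, and we need these gaps to be wide.

We prove three theorems.

\begin{Th}\label{Th1}
Let $N\in\{2,3\}$. For the piecewise analytic coefficients $\rho,a$ defined in Section \ref{sec:medium} there is $\delta>0$ such that
$$
\dist\big(n^2,\sigma(\cL+N-2)\big)\ge\delta n\quad\text{for every even }n\ge2.
$$
If $N=2$, one can take $\delta=1$.
\end{Th}

From now on $\cL$ is this operator and $\omega$ is an even positive integer. Then $d(\omega)\ge\delta\omega-|V|_\infty-1$, so (V) holds for every $V$ once $\omega$ is large.

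\begin{Th}\label{Th2}
Let $N\in\{2,3\}$ and assume (G1)--(G4). For either sign, \eqref{eq} has a breather of frequency $\omega$ whenever $d(\omega)>\Theta$, in particular for all sufficiently large even $\omega$.
\end{Th}

For example, the equation
$$
\rho(x)u_{tt}-\div(a(x)\nabla u)=\pm u^3,\quad x\in\R^2,
$$
has a breather of each frequency $\omega=2,4,6,\dots$. A nonzero function cannot satisfy \eqref{breather} for arbitrarily large $\omega$, so Theorem \ref{Th2} gives infinitely many breathers that differ by more than a translation. For $N=3$ the cubic term violates (G2), and we treat it near a band edge.

\begin{Th}\label{Th3}
Let $N=3$, assume (V), and let $\Gamma\in L^\infty(\R^3)$ be $\Z^3$-periodic with $\operatorname{ess\,inf}\Gamma>0$. For either sign there is a nonempty open interval of $\mu\in\R$ for which
$$
u_{tt}+\cL u+(V(x)+\mu)u=\pm\Gamma(x)u^3
$$
has a bounded breather of frequency $\omega$.
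\end{Th}

As in the one-dimensional works, the medium is specially designed and the model is scalar and semilinear. We make no claim about the quasilinear Maxwell system or about stability, and we do not expect the exponent $8/3$ to be optimal. Our matrix $a$ is anisotropic. Appendix \ref{app} gives a planar variant with $a=I$, in which $\rho$ degenerates at isolated points.

The main idea is the choice of the periodicity cell. We make it a lens in which a ray returns to its point of entry after the optical length $\pi$. Such lenses are relatives of Maxwell's fish-eye, cf.\ \cite{DO}. In our cell each Dirichlet frequency exceeds the corresponding Neumann frequency by exactly $1$, while the Neumann frequencies cluster with spacing $2$. Bracketing therefore leaves infinitely many gaps open, although the cells are strongly coupled. Bracketing is a known source of gaps for weakly coupled cells, see \cite{LP}, and Mazzeo \cite{Mazzeo} noticed that the usual inequalities between Dirichlet and Neumann eigenvalues can fail on the sphere. In three dimensions one mode of the cell is exactly resonant, and we detune it by moving the centre of the lens. In two dimensions the bracketing extends to resolvents. This transfers Sogge's estimate for spherical harmonics to the whole medium and gives the range $p<6$, which is familiar from periodic waves on $S^2$ \cite{Zhou}.

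Section \ref{sec:cpt} recalls a linking theorem. In Section \ref{sec:medium} we construct the medium and prove Theorem \ref{Th1}. Sections \ref{sec:var} and \ref{sec:ver} contain the variational setting and the verification of the abstract assumptions, and Section \ref{sec:reg} deals with regularity and decay. Theorems \ref{Th2} and \ref{Th3} are proved in Section \ref{sec:proofs}.

Throughout, $|\cdot|_q$ and $(\cdot,\cdot)$ denote the $L^q$-norm and the $L^2$-product with respect to $\rho\,dx$, or to $\rho\,dx$ times the normalized measure in $t$. Integrals written without a differential refer to the same measures.

\section{Critical point theory}\label{sec:cpt}

Let $X=X^+\oplus X^-$ be an orthogonal splitting of a separable Hilbert space and let
$$
\cJ(u)=\tfrac12\|u^+\|^2-\tfrac12\|u^-\|^2-\Psi(u).
$$
We consider the following conditions.
\begin{itemize}
\item[(L1)] $\Psi\in\mathcal C^1(X,\R)$, $\Psi\ge\Psi(0)=0$, $\Psi$ is weakly sequentially lower semicontinuous and $\Psi'$ is weakly sequentially continuous.
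\item[(L2)] $\inf\{\cJ(u):u\in X^+,\ \|u\|=r\}>0$ for some $r>0$.
\item[(L3)] There is $e\in X^+\setminus\{0\}$ such that $\cJ\le0$ outside a bounded subset of $X(e):=[0,\infty)e+X^-$.
\end{itemize}

\begin{Th}[{\cite[Theorem 3.4]{KS}, \cite[Theorem 6.10]{Willem}}]\label{Th:link}
If (L1)--(L3) hold, then there is a sequence $(u_n)\subset X$ such that $\cJ'(u_n)\to0$ and $\cJ(u_n)\to c$, where $0<c\le\sup_{X(e)}\cJ$.
\end{Th}

\section{Construction of the medium}\label{sec:medium}

Let $Q:=(0,1)^N$ and $x_0:=(\frac13,\frac12)$ or $(\frac13,\frac12,\frac12)$. Write each $x\in\overline Q\setminus\{x_0\}$ as
$$
x=x_0+\frac{2r}{\pi}(y-x_0),\quad y\in\partial Q,\quad 0<r\le\frac\pi2,
$$
and put $\vartheta:=(y-x_0)/|y-x_0|\in S^{N-1}$. The map $x\mapsto r\vartheta$ is bi-Lipschitz from $\overline Q$ onto a closed ball. It is analytic in each of the $2N$ open pyramids with apex $x_0$ over the faces of $Q$. Hence the metric
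\begin{equation}\label{metric}
h:=dr^2+\beta^2\sin^2r\,d\vartheta^2,\qquad \beta:=\tfrac12\ \ (N=2),\qquad\beta:=\tfrac14\ \ (N=3),
\end{equation}
is uniformly equivalent to the Euclidean metric on $Q$. In the coordinates $x$ we set
$$
\rho:=\sqrt{\det h},\qquad a:=\rho\,h^{-1},
$$
and extend both periodically. On $Q$, the form of $\cL$ is the Dirichlet integral of $h$ and $\rho\,dx$ is its volume element.

To an eigenvalue $\lambda$ we associate the frequency $\alpha:=(\lambda+(N-1)^2/4)^{1/2}$. Let $\alpha_i^\Neu$ and $\alpha_i^\Dir$, $i\ge1$, be the Neumann and Dirichlet frequencies of $(Q,h)$, in nondecreasing order and with multiplicity.

\begin{Lem}\label{lem:cell}
Put $\nu_m:=\big(\beta^{-2}m(m+N-2)+(N-2)^2/4\big)^{1/2}$. The Neumann frequencies are the numbers $\nu_m+2j+\frac12$, $m,j\ge0$, each counted with the dimension of the space of spherical harmonics of degree $m$ on $S^{N-1}$. Moreover
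$$
\alpha_i^\Dir=\alpha_i^\Neu+1\quad\text{for all }i.
$$
\end{Lem}

\begin{proof}
Let $Y_m$ be a spherical harmonic of degree $m$. On functions $(\sin r)^{-(N-1)/2}v(r)Y_m(\vartheta)$ the operator $-\Delta_h+(N-1)^2/4$ acts as $-v''+(\nu_m^2-\frac14)v/\sin^2r$. Hence, in terms of Jacobi polynomials,
$$
(\sin r)^{\nu_m-(N-2)/2}\,P_l^{(\nu_m,\nu_m)}(\cos r)\,Y_m(\vartheta),\quad l\ge0,
$$
solves the eigenvalue equation for $r>0$ with frequency $\nu_m+l+\frac12$. These functions belong to $H^1(Q)$ and the point $x_0$ has zero capacity, so they are weak solutions in $Q$. The polynomial has the parity of $l$. Thus at $r=\pi/2$ the Neumann condition holds for even $l$ and the Dirichlet condition for odd $l$. Both the even and the odd polynomials are complete in $L^2((0,1),(1-s^2)^{\nu_m}ds)$, so there are no other eigenfunctions. The map $l\mapsto l+1$ matches the two lists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
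For $\xi\in\R^N$ let $H^1_\xi(Q)$ consist of the functions in $H^1(Q)$ whose trace on $\{x_j=1\}$ is $e^{i\xi_j}$ times the trace on $\{x_j=0\}$, for every $j$. Let $\alpha_i(\xi)$ be the corresponding frequencies. By Floquet theory \cite{Kuchment}, the spectrum of $\cL+(N-1)^2/4$ is the set of all $\alpha_i(\xi)^2$. Since $H^1_0(Q)\subset H^1_\xi(Q)\subset H^1(Q)$, the min-max principle gives
\begin{equation}\label{bracket}
\alpha_i^\Neu\le\alpha_i(\xi)\le\alpha_i^\Neu+1.
\end{equation}

Let $N=2$. Then $\nu_m=2m$. The eigenvalues of the cell are $\ell(\ell+1)$, with $\ell$ even for the Neumann problem and $\ell$ odd for the Dirichlet problem. Hence
\begin{equation}\label{bands}
\sigma(\cL)\subset\bigcup_{n=2,4,\dots}I_n,\qquad I_n:=[(n-2)(n-1),\,(n-1)n].
\end{equation}
This set misses $(n^2-n,n^2+n)$ for every even $n\ge2$.

Let $N=3$. Then $\nu_0=\frac12$, and $\nu_m=((4m+2)^2-\frac{15}4)^{1/2}\in(4m+\frac53,4m+2)$ for $m\ge1$. So the Neumann frequencies are the odd integers, each of them simple, together with numbers in $2\Z+(\frac16,\frac12)$. Fix an even $n\ge2$ and let $I$ be the index with $\alpha_I^\Neu=n-1$. Then
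$$
\alpha_i^\Dir<n-\tfrac12\ \text{ for }i<I,\qquad\alpha_I^\Dir=n,\qquad\alpha_{I+1}(\xi)>n+\tfrac16.
$$
It remains to show that $\alpha_I(\xi)^2\le n^2-\delta n$. All constants below are independent of $n$ and $\xi$.

Let $q$ be the form of $-\Delta_h+1-n^2$ on $H^1(Q)$, and let $Y$ be the span of the first $I-1$ Dirichlet eigenfunctions. The $I$-th one is $\phi=\sin(nr)/\sin r$, and its norm does not depend on $n$. We have $q(\phi)=0$, and
$$
q(y,\phi)=0,\qquad q(y)\le-\tfrac n2|y|_2^2\quad\text{for }y\in Y.
$$
Take a smooth function $b(x_2,x_3)\ge0$, $b\ne0$, with small support near $(\frac12,\frac12)$. Placed on the faces $\{x_1=0\}$ and $\{x_1=1\}$, it defines two smooth functions $b_0(\vartheta)$ and $b_1(\vartheta)$ on $S^2$. The first face is closer to $x_0$, so $\int_{S^2}b_0\,d\vartheta>\int_{S^2}b_1\,d\vartheta$. Let $\chi(r)$ be smooth, equal to $0$ near $0$ and to $1$ near $\pi/2$, and put
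$$
\psi:=\chi(r)\cos(nr)\big(b_0(\vartheta)+e^{i\xi_1}b_1(\vartheta)\big)\in H^1_\xi(Q).
$$
Then $|\psi|_2\le C$, $|(-\Delta_h+1-n^2)\psi|_2\le Cn$, and $\partial_r\psi=0$ at $r=\pi/2$. Green's formula yields $|q(\psi,v)|\le Cn|v|_2$ for all $v\in H^1(Q)$, and also
$$
q(\phi,\psi)=\beta^2\int_{S^2}\big(\partial_r\phi\,\overline\psi\big)\big|_{r=\pi/2}\,d\vartheta=\beta^2n\int_{S^2}\big(b_0+e^{-i\xi_1}b_1\big)\,d\vartheta.
$$
The last integral is bounded away from $0$. After multiplying $\psi$ by a bounded constant we may assume that $q(\phi,\psi)=n$. For $v=y+z(\phi-s\psi)$, with $y\in Y$, $z\in\mathbb C$ and a small fixed $s>0$, we get
\begin{align*}
q(v)&\le-\tfrac n2|y|_2^2-2sn|z|^2+Cs^2n|z|^2+Csn|z|\,|y|_2\\
&\le-\tfrac n4|y|_2^2-sn|z|^2\le-\delta n|v|_2^2.
\end{align*}
In particular $v=0$ only if $y=0$ and $z=0$. These $v$ therefore form an $I$-dimensional subspace of $H^1_\xi(Q)$, and the min-max principle completes the proof.
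\end{proof}

In the rest of this section $N=2$. Let $\cL_\Dir$ and $\cL_\Neu$ be the direct sums of the Dirichlet and Neumann operators over the cells $Q+z$, $z\in\Z^2$.

\begin{Lem}\label{lem:res}
If $n\ge2$ is even and $|\lambda-n^2|<n$, then
$$
(\cL_\Dir-\lambda)^{-1}\le(\cL-\lambda)^{-1}\le(\cL_\Neu-\lambda)^{-1}.
$$
\end{Lem}

\begin{proof}
The three operators, minus $\lambda$, are given by one form $q$ on the increasing spaces
$$
\bigoplus_zH^1_0(Q+z)\subset H^1(\R^2)\subset\bigoplus_zH^1(Q+z)=:E.
$$
Let $Y$ be the spectral subspace of $\cL_\Dir$ below $\lambda$, and $Z$ its $q$-orthogonal complement in $E$. The form $q$ is uniformly negative on $Y$, so $E=Y\oplus Z$. By Lemma \ref{lem:cell}, each cell has as many Dirichlet as Neumann eigenvalues below $\lambda$. Thus, in each cell, $Y$ is a negative subspace of maximal dimension. It follows that $q\ge0$ on $Z$.

Let $W$ be one of the three spaces, let $f\in L^2$, and let $u\in W$ solve $q(u,\cdot)=(f,\cdot)$ on $W$. Write $u=y+v$ with $y\in Y$ and $v\in W\cap Z$. The component $y$ does not depend on $W$, and
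$$
(f,u)=q(y)+q(v)=q(y)+\max_{w\in W\cap Z}\big(2\operatorname{Re}(f,w)-q(w)\big).
$$
The right-hand side increases with $W$.
\end{proof}

\begin{Lem}\label{lem:L6}
For every even $m\ge2$ and $v\in H^1(\R^2)$,
$$
|v|_6\le Cm^{-1/3}\log m\;\big|\,|\cL-m^2|^{1/2}v\big|_2.
$$
\end{Lem}

\begin{proof}
The cell $(Q,h)$ is the quotient of a round hemisphere by the half-turn about its pole. Its eigenfunctions with eigenvalue $\ell(\ell+1)$ lift to spherical harmonics of degree $\ell$. By Sogge's theorem \cite{Sogge} they satisfy $|\phi|_6\le C(1+\ell)^{1/6}|\phi|_2$. Dually, the corresponding eigenprojections have norm at most $C(1+\ell)^{1/6}$ from $L^{6/5}(Q)$ to $L^2(Q)$.

Let $\Pi_n$ be the spectral projection of $\cL$ onto $I_n$ and put $\lambda_\pm:=n^2\pm n/2$. The function
$$
\lambda\mapsto\frac1{\lambda-\lambda_+}-\frac1{\lambda-\lambda_-}=\frac{n}{(\lambda-\lambda_+)(\lambda-\lambda_-)}
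$$
is positive on $\sigma(\cL)$ and at least $1/(16n)$ on $I_n$. Lemma \ref{lem:res} gives
$$
\Pi_n\le16n\big((\cL_\Neu-\lambda_+)^{-1}-(\cL_\Dir-\lambda_-)^{-1}\big).
$$
Since $|\ell(\ell+1)-\lambda_\pm|\ge c(1+|\ell-n|)(\ell+n)$, for $f\in L^2\cap L^{6/5}$ we obtain
$$
|\Pi_nf|_2^2\le Cn\sum_{\ell\ge0}\frac{(1+\ell)^{1/3}}{(1+|\ell-n|)(\ell+n)}\sum_{z\in\Z^2}\|f\|_{L^{6/5}(Q+z)}^2\le Cn^{1/3}\log n\,|f|_{6/5}^2.
$$
By duality $|\Pi_nv|_6^2\le Cn^{1/3}\log n\,|\Pi_nv|_2^2$. On $I_n$ we have $|\lambda-m^2|\ge c(1+|n-m|)(n+m)$. Hence, by \eqref{bands} and the Cauchy--Schwarz inequality,
$$
|v|_6^2\le\Big(\sum_n|\Pi_nv|_6\Big)^2\le C\sum_n\frac{n^{1/3}\log n}{(1+|n-m|)(n+m)}\;\big|\,|\cL-m^2|^{1/2}v\big|_2^2.
$$
The last sum is at most $Cm^{-2/3}\log^2m$.
\end{proof}

\section{Variational setting}\label{sec:var}

Assume (V). Put $H:=\cL+V$ and $\T:=\R/(2\pi/\omega)\Z$, and let $\varsigma\in\{1,-1\}$ be the sign in \eqref{eq}. We work with real functions
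$$
u(t,x)=\sum_{k\text{ odd}}u_k(x)e^{ik\omega t}
$$
in $L^2(\T\times\R^N)$. On this space the operator $\cW:=\partial_t^2+H=\bigoplus_k(H-k^2\omega^2)$ is self-adjoint and invertible. Let $X$ be the domain of $|\cW|^{1/2}$, with the norm
$$
\|u\|^2:=\sum_k\|u_k\|_k^2,\qquad\|v\|_k:=\big|\,|H-k^2\omega^2|^{1/2}v\big|_2,
$$
and the scalar product $\langle\cdot,\cdot\rangle$. Let $X^\pm$ be the positive and negative spectral subspaces of $\varsigma\cW$ in $X$. Note that $d(\omega)|u|_2^2\le\|u\|^2$.

Theorem \ref{Th1} and (V) give $\dist(k^2\omega^2,\sigma(H))\ge c|k|$ for all odd $k$. As $\|v\|_{H^1}^2\le C(\|v\|_k^2+k^2|v|_2^2)$, we obtain
\begin{equation}\label{basic}
|v|_2\le C|k|^{-1/2}\|v\|_k,\qquad\|v\|_{H^1}\le C|k|^{1/2}\|v\|_k.
\end{equation}
For $2\le q<\infty$, the embedding $H^{1/2-1/q}(\T)\subset L^q(\T)$ and Minkowski's inequality yield
\begin{equation}\label{time}
|u|_q^2\le C\sum_k|k|^{1-2/q}|u_k|_q^2.
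\end{equation}
Let $S_mu$ be the sum of the harmonics of $u$ with $|k|\le m$.

\begin{Lem}\label{lem:emb}
For $2\le q<p_*$ there is $\kappa>0$ such that
\begin{equation}\label{tail}
|u-S_mu|_q\le C(1+m)^{-\kappa}\|u\|\quad\text{for }u\in X,\ m\ge0.
\end{equation}
In particular, $X$ embeds continuously in $L^q(\T\times\R^N)$ and compactly in $L^q_{\rm loc}$. If $(u_n)$ is bounded in $X$ and $\sup_{z\in\Z^N}\|u_n\|_{L^2(\T\times(Q+z))}\to0$, then $|u_n|_q\to0$ for $2<q<p_*$.
\end{Lem}

\begin{proof}
We claim that $|v|_6\le C|k|^\gamma\|v\|_k$ with $\gamma=\frac12$ if $N=3$, and with any $\gamma>-\frac13$ if $N=2$. For $N=3$ this follows from \eqref{basic}. For $N=2$, (V) gives $|(\cL-k^2\omega^2)v|_2\le C|(H-k^2\omega^2)v|_2$. The square root is operator monotone, so $|\cL-k^2\omega^2|\le C|H-k^2\omega^2|$ and Lemma \ref{lem:L6} applies.

Put $s:=3(\frac12-\frac1q)$. Interpolating between $L^2$ and $L^6$ we find
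$$
|k|^{1/2-1/q}|u_k|_q\le C|k|^{s/3-(1-s)/2+\gamma s}\|u_k\|_k.
$$
For $N=2$ the exponent can be made negative when $s<1$, and for $N=3$ it is negative when $s<\frac38$. In both cases this means $q<p_*$, and \eqref{time} gives \eqref{tail}. For fixed $k$, the harmonics $u_k$ of a bounded subset of $X$ are bounded in $H^1(\R^N)$. The other claims thus follow from \eqref{tail}, Rellich's theorem and Lions' lemma \cite[Lemma 1.21]{Willem}.
\end{proof}

By (G1) and (G2), for each $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{growth}
|g(x,u)|\le\eps|u|+C_\eps|u|^{p-1}.
\end{equation}
Hence the functional
$$
\cJ(u):=\tfrac12\|u^+\|^2-\tfrac12\|u^-\|^2-\int G(x,u)
$$
is of class $\mathcal C^1$ on $X$, and it is invariant under $\Z^N$-translations. Since $g$ is odd, $g(x,u)$ has only odd harmonics. Critical points of $\cJ$ therefore solve $\cW u=\varsigma g(x,u)$, which is \eqref{eq}.

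\section{Verification of (L1)--(L3) and boundedness of Palais--Smale sequences}\label{sec:ver}

\begin{Prop}\label{prop:exist}
Assume (V), (G1), (G2) and $0\le2G(x,u)\le g(x,u)u$. Suppose that (L3) holds and that all Palais--Smale sequences of $\cJ$ are bounded. Then $\cJ$ has a critical point $u\ne0$ with $\cJ(u)\le\sup_{X(e)}\cJ$.
\end{Prop}

\begin{proof}
Condition (L1) follows from \eqref{growth}, the local compactness in Lemma \ref{lem:emb} and Fatou's lemma. Condition (L2) follows from \eqref{growth}. Let $(u_n)$ be the sequence given by Theorem \ref{Th:link}. It is bounded, and
\begin{equation}\label{test}
\|u_n\|^2=\int g(x,u_n)(u_n^+-u_n^-)+o(\|u_n\|).
\end{equation}
If $|u_n|_p\to0$, then \eqref{growth} and \eqref{test} give $u_n\to0$, contrary to $c>0$. By Lemma \ref{lem:emb}, after translations and along a subsequence, $u_n\rightharpoonup u\ne0$ and $u_n\to u$ a.e. Then $\cJ'(u)=0$, and Fatou's lemma gives $\cJ(u)=\int(\frac12g(x,u)u-G(x,u))\le c$.
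\end{proof}

As in \cite{BM}, we obtain the linking direction from a function supported in $K$. Such a function need not lie in $X^+$, so we use its projection.

\begin{Lem}\label{lem:L3}
If (V) and (G1)--(G4) hold, then (L3) holds.
\end{Lem}

\begin{proof}
Choose a ball $B\subset K$ in which $\rho$ and $a$ are smooth, and let $w:=\phi(x)\cos(k\omega t)$ with $\phi\in\mathcal C_0^\infty(B)$. We can arrange that
$$
\|w^+\|^2-\|w^-\|^2=\varsigma(\cW w,w)>0.
$$
For $\varsigma=1$ take $k=1$ and a rapidly oscillating $\phi$. For $\varsigma=-1$ take a large odd $k$. Put $e:=w^+$.

Suppose that $u_n\in X(e)$, $\|u_n\|\to\infty$ and $\cJ(u_n)>0$. Write $u_n/\|u_n\|=s_ne+y_n$ with $y_n\in X^-$. Since $G\ge0$, we have $\|y_n\|\le s_n\|e\|$. Along a subsequence, $s_n\to s>0$ and $y_n\to y$ weakly and a.e., with $\|y\|\le s\|e\|$. Moreover $\int G(x,u_n)/\|u_n\|^2\le\frac12$. By (G3), $G(x,u)/u^2\to\infty$ as $|u|\to\infty$ for $x\in K$. Fatou's lemma shows that $se+y=0$ a.e.\ in $\T\times K$. As $\cW w$ is supported in $\T\times B$, we get
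$$
0=\varsigma(\cW w,se+y)=s\|e\|^2-\langle w^-,y\rangle\ge s\|e\|\big(\|e\|-\|w^-\|\big)>0,
$$
a contradiction.
\end{proof}

\begin{Lem}\label{lem:PS}
If (G1)--(G4) hold and $d(\omega)>\Theta$, then Palais--Smale sequences of $\cJ$ are bounded.
\end{Lem}

\begin{proof}
Let $(u_n)$ be such a sequence. Evaluating $\cJ(u_n)-\frac12\cJ'(u_n)(u_n)$ and using (G3) and (G4), we get $\int_{\T\times K}g(x,u_n)u_n\le C(1+\|u_n\|)$. Fix $\Theta<\Theta'<d(\omega)$. If $|g(x,u)|>\Theta'|u|$, then $x\in K$, and $|g(x,u)|\le C|u|^{p-1}$ by \eqref{growth}. In this case $|g(x,u)|^{p'}\le Cg(x,u)u$, where $p'=p/(p-1)$. Now \eqref{test} and H\"older's inequality give
$$
\|u_n\|^2\le\frac{\Theta'}{d(\omega)}\|u_n\|^2+C(1+\|u_n\|)^{1/p'}\|u_n\|+o(\|u_n\|).
$$
Since $p'>1$, the sequence is bounded.
\end{proof}

\section{Regularity and decay}\label{sec:reg}

The next lemma is an estimate of Combes--Thomas type \cite{CT}. It is uniform in $k$ because the two powers of $|k|$ in \eqref{basic} cancel.

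\begin{Lem}\label{lem:weight}
Assume (V). There are $\eta_0,C>0$ with the following property. Let $\zeta=e^{\varphi(x)}$, where $\varphi$ is Lipschitz, bounded above and $|\nabla\varphi|\le\eta_0$. Suppose that $w_k\in H^1(\R^N)$ and $(H-k^2\omega^2)w_k=f_k$ for all odd $k$, and let $w,f$ be the functions with these harmonics. Then
$$
\|\zeta w\|\le2\|\zeta f\|_{X^*},\qquad\|\zeta w\|_{H^1(\T\times\R^N)}\le C|\zeta f|_2,
$$
whenever the right-hand sides are finite.
\end{Lem}

\begin{proof}
Let $q_k$ be the form of $H-k^2\omega^2$, and put $v:=\zeta w_k$ and $z:=\operatorname{sgn}(H-k^2\omega^2)v$. Then $q_k(v,z)=\|v\|_k^2=\|z\|_k^2$ and
$$
q_k(w_k,\zeta z)-q_k(v,z)=\int_{\R^N}a\nabla\varphi\cdot\big((\nabla v-v\nabla\varphi)\overline z-v\nabla\overline z\big)\,dx.
$$
For $\eta_0\le1$, \eqref{basic} bounds the right-hand side by
$$
C\eta_0\big(\|v\|_{H^1}|z|_2+|v|_2\|z\|_{H^1}\big)\le C\eta_0\|v\|_k^2.
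$$
Thus $\|v\|_k^2\le2|(\zeta f_k,z)|$ if $\eta_0$ is small. Summation over $k$ gives the first estimate. Using \eqref{basic} twice more we get $\|v\|_{H^1}+|k||v|_2\le C|\zeta f_k|_2$, which gives the second.
\end{proof}

\begin{Prop}\label{prop:reg}
If (V), (G1) and (G2) hold, then every critical point $u\ne0$ of $\cJ$ is a breather.
\end{Prop}

\begin{proof}
\emph{Regularity.} Put $w_s:=(u(\cdot+s,\cdot)-u)/s$. Subtracting the equations for $u(\cdot+s,\cdot)$ and $u$, and using (G2), H\"older's inequality and \eqref{tail}, we find
$$
\|w_s\|\le C(|w_s|_2+|w_s|_p)\le C(1+m)^{-\kappa}\|w_s\|+C\|S_mw_s\|.
$$
Here $C$ is independent of $s$ and $m$, and $\|S_mw_s\|\le m\omega\|u\|$. Taking $m$ large we conclude that $u_t\in X$. By \eqref{basic}, $\sum_k|k|\|u_k\|_{H^1}^2<\infty$. By \eqref{time}, $u\in L^q$ for $2\le q<\infty$ if $N=2$, and for $2\le q\le6$ if $N=3$.

We claim that $(1+|u|^{p-2})u_t\in L^2$. For $N=2$ this follows from $u_t\in L^4$. For $N=3$ we have $u_t\in L^{18/7}$, while $|u|^{p-2}\in L^9(\{|u|>1\})$ because $p-2<\frac23$. This proves the claim. By (G2), $\partial_tg(x,u)\in L^2$, so Lemma \ref{lem:weight} with $\zeta=1$ gives $u_t\in H^1(\T\times\R^N)$. With the notation
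$$
E_k(\eta):=\big|e^{\eta|x|}\big(|\nabla u_k|+|k||u_k|\big)\big|_2,
$$
this implies $\sum_kk^2E_k(0)^2<\infty$.

\emph{Decay.} Apply Lemma \ref{lem:weight} with $\varphi=\eta_0\min\{|x|,n\}$. It shows first that $\zeta u\in X$. Next, by \eqref{growth},
$$
\|\zeta u\|\le\big(C\eps+C_\eps\|u\|_{L^p(\{|x|>R\})}^{p-2}\big)\|\zeta u\|+C_\eps e^{\eta_0R}|u|_p^{p-1}.
$$
Choosing $\eps$ small and then $R$ large, we bound $\|\zeta u\|$ independently of $n$. By \eqref{basic} and Fatou's lemma, $\sum_k|k|^{-1}E_k(\eta_0)^2<\infty$. H\"older's inequality now gives
$$
E_k(\eta_0/4)\le E_k(0)^{3/4}E_k(\eta_0)^{1/4}\le|k|^{-5/8}c_k\quad\text{with }(c_k)\in\ell^2.
$$
Hence $\sum_kE_k(\eta_0/4)<\infty$. This yields $u\in\mathcal C(\R,H^1)\cap\mathcal C^1(\R,L^2)$ and \eqref{breather} with $\eta=\eta_0/2$.
\end{proof}

\section{Proof of Theorem \ref{Th2} and Theorem \ref{Th3}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{Th2}]
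By Lemmas \ref{lem:L3} and \ref{lem:PS}, Proposition \ref{prop:exist} applies and gives a nonzero critical point of $\cJ$. It is a breather by Proposition \ref{prop:reg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
The symbols $\cW$, $X^\pm$ and $\|\cdot\|$ refer to the given potential $V$. Let $\Lambda$ be the infimum of the positive spectrum of $\varsigma\cW$. It is finite, since $\cW$ is unbounded in both directions. By \eqref{basic} only finitely many harmonics contribute to a bounded part of the spectrum. Hence $\Lambda=\varsigma(\lambda-k_0^2\omega^2)$ for some odd $k_0$ and some $\lambda\in\sigma(H)$.

For $0<\eps<\Lambda$ put $\mu:=-\varsigma(\Lambda-\eps)$. The potential $V+\mu$ satisfies (V), with the same spaces $X^\pm$ and an equivalent norm. We show that a breather exists for all small $\eps$.

Fix an odd function $f\in\mathcal C^2(\R)$ with $f(u)=u^3$ on $[0,1]$, $f''\ge0$ on $[0,\infty)$ and $f''=0$ on $[2,\infty)$. Its primitive $F$ satisfies
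\begin{equation}\label{F}
F(u)\ge c\min\{u^4,u^2\},\qquad\tfrac12f(u)u-F(u)\ge\tfrac14\min\{u^4,|u|\}.
\end{equation}
The nonlinearity $\Gamma(x)f(u)$ satisfies (G1), and (G2) with $p=\frac52$. Together with $V+\mu$ it defines the functional
$$
\cJ_\eps(u)=\tfrac12\big(\|u^+\|^2-\|u^-\|^2-(\Lambda-\eps)|u|_2^2\big)-\int\Gamma F(u).
$$

\emph{Step 1. Palais--Smale sequences of $\cJ_\eps$ are bounded.}
Suppose that $\|u_n\|\to\infty$ along such a sequence. By \eqref{F}, $\int\min\{u_n^4,|u_n|\}=o(\|u_n\|)$. Therefore
$$
|f(u_n)|_2\le\Big(\int_{\{|u_n|\le1\}}u_n^4\Big)^{1/2}+C\Big(\int_{\{|u_n|>1\}}|u_n|\Big)^{1/6}|u_n|_{5/2}^{5/6}=o(\|u_n\|).
$$
This contradicts \eqref{test}, written for the potential $V+\mu$.

\emph{Step 2. Linking at a small level.}
From now on constants do not depend on $\eps$. We use a truncated Bloch wave, as in \cite{HKS}. Let $\psi\ne0$ be a Bloch solution of $H\psi=\lambda\psi$. Then $|\psi|$ and $|\nabla\psi|$ are periodic and locally square integrable. Fix a real $\chi\in\mathcal C_0^\infty(\R^3)$, $\chi\ne0$, put $\chi_\eps(x):=\chi(\eps^{1/2}x)$, and let $w$ be $\operatorname{Re}(\chi_\eps\psi e^{ik_0\omega t})$ normalized by $|w|_2=1$. The normalizing factor is of order $\eps^{3/4}$. By H\"older's inequality, $\int|w|^{4/3}\le C\eps^{-1/2}$. The form $q$ of $H-\lambda$ satisfies
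$$
q(\chi_\eps\psi,v)=\int_{\R^3}a\nabla\chi_\eps\cdot(\psi\nabla\overline v-\overline v\nabla\psi)\,dx,\qquad q(\chi_\eps\psi)=\int_{\R^3}|\psi|^2a\nabla\chi_\eps\cdot\nabla\chi_\eps\,dx.
$$
Hence the form $\mathcal B$ of $\varsigma\cW-\Lambda$ satisfies $|\mathcal B(w,v)|\le C\eps^{1/2}\|v\|$ for $v\in X$, and $|\mathcal B(w,w)|\le C\eps$. Taking $v=w^-$ we get $\|w^-\|\le C\eps^{1/2}$. So for small $\eps$ the function $e:=w^+$ satisfies
$$
|e|_2^2\ge\tfrac12,\qquad\|e\|^2-(\Lambda-\eps)|e|_2^2\le C_1\eps.
$$

By \eqref{F} and Young's inequality, $\Gamma F(u)\ge uz-C(|z|^{4/3}+z^2)$ for all $u,z\in\R$. Let $u=se+v$ with $s\ge0$ and $v\in X^-$, and take $z=(C_1+4)\eps sw$. Since $(u,w)\ge s/2-C\|v\|$, we obtain
\begin{align*}
\cJ_\eps(se+v)&\le-2\eps s^2-\tfrac12\|v\|^2+C\eps s\|v\|+C\eps^{5/6}s^{4/3}+C\eps^2s^2\\
&\le-\eps s^2-\tfrac14\|v\|^2+C\eps^{5/6}s^{4/3}
\end{align*}
for small $\eps$. Thus (L3) holds and $\sup_{X(e)}\cJ_\eps\le C\eps^{1/2}$. Propositions \ref{prop:exist} and \ref{prop:reg}, applied with $V+\mu$, give a breather $u$ of the truncated equation. By \eqref{F},
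\begin{equation}\label{small}
\int\min\{u^4,|u|\}\le C\eps^{1/2}.
\end{equation}

\emph{Step 3. Removal of the truncation.}
We have $\cW u=b(x,u)$, where $b(x,u):=-\mu u+\varsigma\Gamma(x)f(u)$ satisfies $b(x,0)=0$ and $|b_u|+|b_{uu}|\le C$. We apply Lemma \ref{lem:weight} to the fixed operator $\cW$. Let $y\in\R^3$, $\zeta:=e^{-\eta_0|x-y|/2}$ and $E:=|\zeta u|_2$. Applying the lemma to $u$ and then to $u_t$, we get
$$
\|\zeta u\|_{H^1(\T\times\R^3)}+\|\zeta u_t\|_{H^1(\T\times\R^3)}\le CE.
$$
Recall that $H^1(\T\times\R^3)\subset L^4$. Hence $E\le|\zeta u|_1^{1/3}|\zeta u|_4^{2/3}\le C|\zeta u|_1^{1/3}E^{2/3}$, and \eqref{small} gives
$$
E\le C|\zeta u|_1\le C\eps^{1/8}.
$$
Next, $\partial_t^2b(x,u)=b_uu_{tt}+b_{uu}u_t^2$, so $|\zeta^2\partial_t^2b(x,u)|_2\le C(E+E^2)$. The lemma, applied to $u_{tt}$ with the weight $\zeta^2$, gives $|\zeta^2\partial_t^3u|_2\le C(E+E^2)$. Thus $u_k$ and the $k$-th harmonic $b_k$ of $b(x,u)$ satisfy
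$$
|\zeta^2u_k|_2\le C\eps^{1/8}|k|^{-3},\qquad|\zeta^2b_k|_2\le C\eps^{1/8}|k|^{-2}.
$$
Finally, $\cL u_k=(k^2\omega^2-V)u_k+b_k$. The local boundedness estimate \cite[Theorem 8.17]{GT} on the ball $B$ with centre $y$ and radius $1/|k|$ yields
$$
|u_k(y)|\le C\big(|k|^{3/2}\|u_k\|_{L^2(B)}+|k|^{-1/2}\|\cL u_k\|_{L^2(B)}\big)\le C\eps^{1/8}|k|^{-3/2}.
$$
Summing over $k$, we find $|u|_\infty\le C\eps^{1/8}$. For small $\eps$ we therefore have $f(u)=u^3$, and $u$ is the required breather.
\end{proof}

\appendix
\section{An isotropic planar medium}\label{app}

Let $N=2$, let $\Phi$ map $Q$ conformally onto the unit disc, and define periodic coefficients by
$$
a:=I,\qquad\rho:=\frac{|\Phi'|^2}{|\Phi|(1+|\Phi|)^2}\quad\text{in }Q.
$$
This $\rho$ belongs to $L^{3/2}(Q)$. It is unbounded at the zero of $\Phi$, and it is bounded away from $0$ except near the corners of $Q$. Theorems \ref{Th1} and \ref{Th2} remain true for this medium, provided that the $L^2$-norms of $u$ and $u_t$ are taken with the weight $\rho$.

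Indeed, the substitution $\Phi=\tan^2(r/2)e^{i\vartheta}$ turns $\rho|dx|^2$ into the metric \eqref{metric}. By Poincar\'e's inequality on $Q$, the form domain is again $H^1(\R^2)$. So Section \ref{sec:medium} applies without change. The Sobolev, Rellich and Lions lemmas hold in $L^q(\rho\,dx)$, because they are proved cell by cell. The lower bound on $\rho$ is used only in Lemma \ref{lem:weight}, where the hypothesis on $\varphi$ becomes $|\nabla\varphi|^2\le\eta_0^2\rho$. Accordingly, in the proof of Proposition \ref{prop:reg} we replace $|x|$ by a small multiple of $|\Xi(x)|$. Here $\Xi:\R^2\to\R^2$ is a Lipschitz map that commutes with the $\Z^2$-translations and is constant near each lattice point.

\end{document}
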